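\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\G}{\Gamma}
\newcommand{\f}{\varphi}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Portraits of bicritical maps]{Ramification Portraits of Rational Maps\\ with Two Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ramification portrait of a postcritically finite rational map is
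the finite directed graph formed by the orbits of its critical points.
We determine the portraits of quadratic rational maps: a graph
satisfying the evident valence conditions occurs if and only if it has
at most one cycle of length two. More generally, we determine the
portraits of maps of any degree $d$ with two critical points. For
$d\ge3$ there are no exceptions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f\in\CC(z)$ be a rational function of degree $d\ge2$. It is
\emph{postcritically finite} if each of its critical points has finite
orbit. The union of these orbits, together with the action of $f$ and
the local degrees, is then called the \emph{\textup(ramification\textup)
portrait} of $f$. The \emph{realization problem} asks which finite
weighted graphs are portraits of rational maps.

Floyd, Kim, Koch, Parry and Saenz~\cite{FKKPS} solved this problem for
polynomials, where every abstract portrait occurs. DeMarco, Koch and
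McMullen~\cite{DKM} showed that the dynamics on the postcritical set can
be prescribed if the degree is left free. For related questions
see~\cite{DS,GNT,Pink}. For rational maps of a given degree the problem
has, to our knowledge, remained open even when $d=2$.

We solve it here for maps with two critical points. The quadratic case
reads as follows; arbitrary degrees are covered by
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:quadratic}
Let $\G$ be a finite set, let $\tau:\G\to\G$ be a map, and let
$c_1\ne c_2$ be elements whose orbits cover $\G$. Assume that each
$\tau(c_i)$ has only one preimage and that no element has more than
two. Then $\G$ is the portrait of a quadratic rational map with critical
points $c_1,c_2$ if and only if $\tau$ has at most one cycle of
length two.
\end{theorem}

\begin{remark}
Several parts of Theorem~\ref{thm:quadratic} are known. Kiwi and
Rees~\cite{KR} count the quadratic maps whose critical points are both
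periodic. The captures of Wittner~\cite{Wittner} and Rees~\cite{Rees}
give quadratic maps in which one critical point falls into the cycle of
the other. Maps with at most four postcritical points are treated
in~\cite{census,KL}. Theorem~\ref{thm:main} requires neither a periodic
critical point nor a bound on the size of the portrait, and it allows
every way in which the two orbits can merge.
\end{remark}

A portrait with two critical points imposes two equations on a
two-dimensional moduli space. The difficulty is to find a
\emph{primitive} solution, meaning a nondegenerate map that satisfies no
further critical relation. Our main tools are Thurston's
characterization of rational maps and the mating theorem of Rees,
Shishikura and Tan. Mating usually identifies postcritical points in a
way that is hard to predict. We choose one factor to have so small an
external angle that it makes no identifications at the relevant period,
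and we show that primitivity can then be tested on the cycles alone.

\begin{remark}
We do not solve the realization problem for maps with three or more
critical points, where further obstructions appear; see
Remark~\ref{rem:cubic}.
\end{remark}

Section~\ref{sec:main} contains the general theorem and its proof.
Section~\ref{sec:questions} collects some problems that remain.

\section{A realization theorem}\label{sec:main}

A rational map of degree $d$ with only two critical points is totally
ramified at both of them. This leads to the following definition.

\begin{definition}
A \emph{bicritical portrait of degree $d\ge2$} is a finite set $\G$ of
\emph{vertices}, with a map $\tau:\G\to\G$ and two distinct
\emph{critical vertices} $c_1,c_2$, such that:
\begin{enumerate}
\item[(P1)] every vertex is in the orbit of $c_1$ or of $c_2$;
\item[(P2)] the only preimage of $v_i=\tau(c_i)$ is $c_i$;
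\item[(P3)] every vertex has at most $d$ preimages.
\end{enumerate}
A rational map $f$ of degree $d$ \emph{realizes} $\G$ if there is an
injection $\psi:\G\to\PP^1$ such that $f\circ\psi=\psi\circ\tau$ and the
critical points of $f$ are $\psi(c_1)$ and $\psi(c_2)$.
\end{definition}

We write $m_i$ for the number of nonperiodic vertices in the orbit of
$v_i$, and $n_i$ for the length of the cycle that this orbit enters. By
(P2), the vertex $c_i$ is periodic if and only if $m_i=0$. Distinct
vertices with the same image are called \emph{siblings}.

\begin{theorem}\label{thm:main}
Let $\G$ be a bicritical portrait of degree $d$. If $d=2$ and $\G$ has
two cycles of length two, then no complex rational map realizes $\G$.
In every other case $\G$ is realized by a map in $\Qbar(z)$.
\end{theorem}

\begin{proof}
If $\deg f=2$, then $f\circ f$ has five fixed points counted with
multiplicity, and the fixed points of $f$ account for at least three of
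them. This proves the first assertion.

For the second it suffices to work over $\CC$. Indeed, the condition
that $M(z^d)$ realize $\G$ consists of finitely many equations and
inequations over $\QQ$ in $M\in\operatorname{PGL}_2$. By (P1), $\G$ has
one or two cycles. We treat a single cycle containing a critical vertex
in Lemma~\ref{lem:critcycle}, two cycles in Lemma~\ref{lem:twocycles},
and a single cycle without critical vertices in
Lemma~\ref{lem:onecycle}.

The first case uses Thurston's theorem. Let $F$ be an
orientation-preserving branched self-cover of the sphere $S^2$, of
degree at least two. Let $Z$ be a finite set containing the critical
values, with $F(Z)\subset Z$. A simple closed curve in $S^2\setminus Z$
is \emph{essential} if each side contains at least two points of $Z$.
Its \emph{lifts} are the components of its preimage. A
\emph{multicurve} $\Ccal$ is a nonempty set of disjoint essential curves,
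pairwise nonisotopic in $S^2\setminus Z$. Its matrix has
$(\gamma',\gamma)$ entry $\sum1/\deg(F|_\delta)$, where $\delta$ runs
over the lifts of $\gamma$ isotopic to $\gamma'$. We call $\Ccal$ an
\emph{obstruction} if this matrix has spectral radius at least $1$.

\smallskip
\noindent\textbf{Thurston's theorem} (\cite{DH}; for marked sets
see~\cite{BCT}). \emph{If $F$ has a periodic critical point and $(F,Z)$
has no obstruction, then there are homeomorphisms
$h,h':S^2\to\PP^1(\CC)$, equal on $Z$, such that $h\circ F\circ h'^{-1}$
is rational.}
\smallskip

The periodic critical point serves only to exclude the orbifold
$(2,2,2,2)$. The rational map has the same portrait as $F$, via
$\psi=h'$.

A \emph{Levy cycle} is a multicurve whose curves can be indexed
cyclically so that each is isotopic to a degree one lift of the next.
The following lemma goes back to Levy, Rees and Tan; see~\cite{Tan}. We
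include a proof for marked sets.

\begin{lemma}\label{lem:levy}
If $F$ has two critical points and $(F,Z)$ has an obstruction, then it
has a Levy cycle.
\end{lemma}

\begin{proof}
Passing to a subset, we may take an obstruction $\Ccal$ whose matrix is
irreducible. If no curve of $\Ccal$ separates the critical values, then
all lifts have degree one, and any simple cycle in the graph of the
matrix is a Levy cycle.

Suppose that some curve separates them. Call a component of the
complement of $\Ccal$ an \emph{end} if it is a disc. Each end $D$
contains at most one critical value, so the components $D'$ of
$F^{-1}(D)$ are discs. By irreducibility, at least one of them has
boundary isotopic to a curve of $\Ccal$. Any such $D'$ is isotopic to an
end: we can represent $\Ccal$ by a system of lifts that includes
$\partial D'$, and no lift enters $D'$.

On the other hand, an end contains points of $Z$, so it is isotopic to
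at most one of the disjoint discs $D'$, as $D$ ranges over all ends.
Hence each $D$ has exactly one $D'$ as above. It follows from
irreducibility that every curve of $\Ccal$ bounds an end, and that the
matrix is a cyclic permutation matrix with weights at most $1$. The
separating curve has weight $1/\deg F$. Thus the spectral radius is less
than $1$, a contradiction.
\end{proof}

For $n\ge2$, let $S\subset\CC$ be the union of the segments from $0$ to
the $n$th roots of unity. We call these roots the \emph{tips}, and write
$S^\circ$ for $S$ with the tips removed. Let $r(z)=e^{2\pi i/n}z$. The
use of periodic arcs to control obstructions, as in the next lemma, and
the construction of $G$ in the one after it, follow Pilgrim and
Tan~\cite{PT}.

\begin{lemma}\label{lem:star}
Suppose that $F$ has two critical points, neither in $S^\circ$, and that
$F=r$ on $S$. Let $T$ be a finite tree containing $S$ and $Z$, such
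that:
\begin{enumerate}
\item[\textup{(a)}] $F(T)\subset T$, and $F^t(T)=S$ for some $t\ge0$;
\item[\textup{(b)}] $T$ agrees with $S$ near $S^\circ$, and $Z\cap S$
consists of $0$ and the tips;
\item[\textup{(c)}] the arc $I\subset T$ joining the critical values has
$0$ in its interior.
\end{enumerate}
Then $(F,Z)$ has no obstruction.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:levy} gives a Levy cycle. Among all curves
isotopic to one of its members, choose $\gamma_0$ with
$\#(\gamma_0\cap T)$ minimal. This number is positive, since $T$ is
connected and contains $Z$. Lifting isotopies, we obtain curves
$\gamma_1,\gamma_2,\dots$, each isotopic to a member of the cycle, such
that $F:\gamma_{k+1}\to\gamma_k$ is a homeomorphism. Then
\[
  \#(\gamma_{k+1}\cap T)\le\#\bigl(\gamma_{k+1}\cap F^{-1}(T)\bigr)
  =\#(\gamma_k\cap T),
\]
and minimality forces equality. Consequently
\[
  \gamma_k\cap T=F^t(\gamma_{k+t}\cap T)\subset S^\circ\setminus\{0\}.
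\]
Call the components of $\gamma_k\setminus T$ \emph{chords}. The equality
also shows that $F$ maps the chords of $\gamma_{k+1}$ bijectively to
those of $\gamma_k$, and that the former avoid $F^{-1}(T)$.

Since $F$ is a local homeomorphism along $S^\circ$, there is an open
topological disc $U\supset S^\circ$ with
$U\cap T=U\cap F^{-1}(T)=S^\circ$, such that $U\setminus S^\circ$ has
$n$ components $U_i$, numbered counterclockwise by $i\in\ZZ/n\ZZ$. Near
$S^\circ$, the map $F$ sends $U_i$ to $U_{i+1}$. So a chord of $\gamma_0$
that starts in $U_i$ and ends in $U_j$ lifts to a chord of $\gamma_k$
that starts in $U_{i-k}$ and ends in $U_{j-k}$.

The set $F^{-1}(I)$ consists of $\deg F$ arcs joining the critical
points, and they cut the sphere into $\deg F$ discs. One of these arcs
passes through $0$, and its two sides belong to different discs. Hence
the indices $i$ for which $U_i$ lies in the first of these discs form a
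nonempty proper cyclic interval $J\subset\ZZ/n\ZZ$. The lifted chords
avoid $F^{-1}(I)$, so for all $k\ge1$ we have $i-k\in J$ if and only if
$j-k\in J$. No nonzero translation preserves $J$, so $i=j$.

Thus every chord of $\gamma_0$ starts and ends in the same $U_i$. As
$S^2\setminus T$ is simply connected and disjoint from $Z$, the curve
$\gamma_0$ is homotopic in $S^2\setminus Z$ to a loop in $U$. But $U$ is
a disc containing only one point of $Z$, so $\gamma_0$ is not
essential.
\end{proof}

\begin{lemma}\label{lem:critcycle}
If $\G$ has a single cycle, and this cycle contains a critical vertex,
then $\G$ is realized.
\end{lemma}

\begin{proof}
Say $c_1$ has period $n$. Then $n\ge2$ by (P2). Identify the cycle with
the tips of $S$ so that $c_1=1$ and $\tau=r$. Let $q=c_2$ if $c_2$ is
periodic, and let $q=\infty$ otherwise.

Choose a closed topological disc $L$ with $1$ and $q$ on its boundary,
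meeting $S$ in no other point. Take topological polar coordinates on the
sphere with poles $1$ and $q$, in which $L$ is a half-plane. In these
coordinates define $G$ to preserve the radius and to act on the angle by
a circle covering of degree $d$ that is the identity outside $L$. Then
$P=r\circ G$ has degree $d$, has critical points $1$ and $q$, and equals
$r$ on $S$.

If $c_2$ is periodic, then $P$ has portrait $\G$. We apply
Lemma~\ref{lem:star} with $F=P$ and $T=S$, followed by Thurston's
theorem.

Now suppose that $t=m_2\ge1$, and let $y=\tau^t(v_2)$. This is a tip, and
$y\ne v_1$ by (P2). Since $P$ fixes $\infty$ and its other critical value
lies in $S$, the sets $T_k=P^{-k}(S)$ form an increasing sequence of
trees, each agreeing with $S$ near $S^\circ$. Put $T=T_t$, and let $B$ be
the component of $T\setminus\{0\}$ containing $v_1$. The subtree
$B\cup S$ has only one edge at $c_1$. So $P$ maps it into $T$ locally
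injectively, and therefore injectively.

Every point other than $v_1$ and $\infty$ thus has a preimage outside
$B\cup S$. We may therefore choose points
\[
  w_1\longmapsto w_2\longmapsto\cdots\longmapsto w_t\longmapsto y,
  \qquad w_k\notin B\cup S,
\]
forming an orbit of $P$. In particular $w_1\in T\setminus T_{t-1}$. Let
$\sigma$ be an orientation-preserving homeomorphism that fixes $T_{t-1}$
pointwise and sends $\infty$ to $w_1$. The map $F=\sigma\circ P$ agrees
with $P$ on $T$, and it has portrait $\G$ with $c_2=\infty$. Since
$w_1\notin B\cup S$, the arc from $v_1$ to $w_1$ has $0$ in its
interior. Lemma~\ref{lem:star} applies, with $Z$ consisting of $0$, the
tips and the $w_k$. Thurston's theorem completes the proof.
\end{proof}

For the other two cases we need some facts about external rays. Let
$P(z)=z^d+c$ be postcritically finite, with filled Julia set $K(P)$.
Write $\gamma_P(a)$ for the landing point of the ray of angle
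$a\in\RR/\ZZ$. Periods of angles refer to multiplication by $d$. For
$q\ge1$ put
\[
  A_q=\Bigl\{\frac{d^j}{d^q-1}:0\le j<q\Bigr\},
\]
and for $q\ge2$ put
\[
  W_q=\Bigl(\frac1{d^q-1},\frac d{d^q-1}\Bigr).
\]
The following statements are standard; see~\cite{BFH,EMS}
and~\cite[\S18]{Milnor}.
\begin{enumerate}
\item[(R1)] If $a$ is periodic and $\gamma_P(a)=\gamma_P(b)$, then $b$ is
periodic with the same period.
\item[(R2)] If $c\ne0$, exactly one fixed point of $P$ is the landing
point of more than one ray. The angles of these rays form a single
cycle $A(P)$. We set $A(z^d)=\emptyset$.
\item[(R3)] For each strictly preperiodic $\theta\in(0,1)$ there is a
postcritically finite $P_\theta=z^d+c$ whose ray of angle $\theta$ lands
at $c$. Put $s_\theta(a)=\lfloor da-\theta\rfloor\bmod d$. Two periodic
rays $a,b$ of $P_\theta$ land together if and only if
$s_\theta(d^ka)=s_\theta(d^kb)$ for all $k\ge0$. The complex conjugate of
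$P_\theta$ is $P_{1-\theta}$.
\item[(R4)] For $q\ge2$ there is a polynomial $R_q=z^d+c$, the center of
a satellite of the main hyperbolic component, for which $0$ has period
$q$ and $A(R_q)=A_q$. Apart from those in $A_q$, no two periodic rays of
$R_q$ land together. We set $R_1=z^d$.
\end{enumerate}

\begin{lemma}\label{lem:angles}
Let $\theta\in(0,1)$ be strictly preperiodic.
\begin{enumerate}
\item[\textup{(a)}] If $\theta<1/(d^n-1)$, then the rays of $P_\theta$ of
period dividing $n$ land at distinct points.
\item[\textup{(b)}] Let $q\ge2$. If $\theta\in W_q$, then
$A(P_\theta)=A_q$. Otherwise the rays with angles in $A_q$ land at
distinct points, and $A(P_\theta)\cap A_q=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Represent the angles in question by numbers in $(0,1]$. They all
exceed $\theta$. If $da=\delta+a'$ with $a'\in(0,1]$ and $\delta\in\ZZ$,
then $s_\theta(a)=\delta$. So the sequence $s_\theta(d^ka)$ is a base $d$
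expansion of $a$, and it determines $a$.

(b) Let $a_j=d^j/(d^q-1)$, and consider the word
$s_\theta(a_0),\dots,s_\theta(a_{q-1})$. If $\theta<a_0$, it is
$0,\dots,0,1$. If $\theta>a_0$, it consists of $k$ symbols $-1$ followed
by $q-k$ zeros, where $k$ is the number of $a_1,\dots,a_{q-1}$ less than
$\theta$. The word is therefore constant when $\theta\in W_q$, and
otherwise its $q$ cyclic shifts are distinct. Now apply (R2) and (R3).
\end{proof}

For $m,n\ge1$, define
\begin{equation}\label{eqn:theta}
  \theta(m,n)=\frac1{d^m(d^n-1)}=\frac1{d^{m+n}-d^m}\in W_{m+n}.
\end{equation}
This angle first becomes periodic after $m$ steps, when it enters $A_n$.
Let $Q_{m,n}=P_{\theta(m,n)}$, and let $Q_{0,n}=R_n$. Then
\begin{equation}\label{eqn:alpha}
  A(Q_{m,n})=A_{m+n}\qquad\text{whenever $m+n\ge2$}.
\end{equation}

Next we recall the mating theorem, due to Rees,
Shishikura~\cite{Shishikura} and Tan~\cite{Tan}. The criterion
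in~\cite{Tan} covers $z^d+c$ for every $d$. We state the theorem for the
mating of $P_1$ with the complex conjugate of $P_2$, so that equal
angles are glued. The hypothesis says that the two polynomials being
mated do not lie in conjugate limbs.

\smallskip
\noindent\textbf{Mating theorem.} \emph{Let $P_1,P_2$ be postcritically
finite polynomials of the form $z^d+c$ with
$A(P_1)\cap A(P_2)=\emptyset$. There are a rational map $f$ of degree $d$
and continuous maps $\f_i:K(P_i)\to\PP^1(\CC)$, satisfying
$f\circ\f_i=\f_i\circ P_i$, that identify $\PP^1(\CC)$ with the quotient
of $K(P_1)\sqcup K(P_2)$ by the equivalence relation generated by
$\gamma_{P_1}(a)\sim\gamma_{P_2}(a)$. The critical points of $f$ are the
two points $\f_1(0)$ and $\f_2(0)$.}
\smallskip

If $P_2=z^d$, one simply has $f=P_1$. We write
$\f(a)=\f_i(\gamma_{P_i}(a))$, so that $f(\f(a))=\f(da)$. Thus
$\f(a)=\f(b)$ exactly when $a$ and $b$ are joined by a chain of angles in
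which consecutive rays land together for $P_1$ or for $P_2$. By (R1),
if one angle in a chain is periodic, then all are periodic with the same
period. We record three consequences.
\begin{enumerate}
\item[(M1)] For rational $a$, the point $\f(a)$ is periodic only if $a$
is. Indeed, if $\f(a)$ has period $k$, then $\f(a)=\f(d^{kl}a)$ for all
$l$, and $d^{kl}a$ is periodic for large $l$.
\item[(M2)] If the rays of $P_1$ of period $n$ land at distinct points,
then two angles of period $n$ have the same image under $\f$ only if
their rays land together for $P_2$. The same holds with $P_1$ and $P_2$
interchanged.
\item[(M3)] An interior point of $K(P_i)$, such as a point of a critical
cycle, is identified with no other point.
\end{enumerate}

\begin{lemma}\label{lem:primitive}
Let $f$ be as in the mating theorem, and let $\psi:\G\to\PP^1$ satisfy
$f\circ\psi=\psi\circ\tau$ and $\psi(c_i)=\f_i(0)$. Assume that:
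\begin{enumerate}
\item[\textup{(a)}] $\psi$ is injective on the set of periodic vertices;
\item[\textup{(b)}] any two siblings have images $\f(a)$ and $\f(a')$ for
some rational angles $a\ne a'$ with $da=da'$.
\end{enumerate}
Then $\psi$ is injective, so $f$ realizes $\G$.
\end{lemma}

\begin{proof}
Multiplication by $e^{2\pi i/d}$ on both filled Julia sets adds $1/d$ to
external angles. It therefore induces a homeomorphism $\rho$ of $\PP^1$
with $f\circ\rho=f$, and this relation shows that $\rho$ is a M\"obius
transformation. For $0<j<d$ we have $\rho^j(\f(0))=\f(j/d)\ne\f(0)$ by
(M1). So $\rho^j$ fixes the two critical points and nothing else.

Suppose that $\psi$ identifies two vertices. By (a), their orbits
eventually coincide, so $\psi$ identifies two siblings $x,x'$. With
$a,a'$ as in (b), the point $\f(a)=\f(a')$ is fixed by some $\rho^j$ with
$0<j<d$. Hence it equals $\psi(c_i)$ for some $i$, and $y=\tau(x)$
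satisfies $\psi(y)=\psi(v_i)$.

We claim that $\psi(v_i)$ is periodic. This is clear if $y$ is periodic.
If it is not, then $x$ and $x'$ cannot lie on the same critical orbit,
so $y$ is on the orbits of both $v_1$ and $v_2$. Moreover $y\ne v_i$ by
(P2). Thus $y=\tau^k(v_i)$ with $k\ge1$, which proves the claim.

The only preimage of $\psi(v_i)$ is $\psi(c_i)=\f(a)=\f(a')$, so this
point is periodic too. By (M1), both $a$ and $a'$ are periodic. This is
impossible, since $a\ne a'$ and $da=da'$.
\end{proof}

\begin{lemma}\label{lem:twocycles}
If $\G$ has two cycles and $(d,n_1,n_2)\ne(2,2,2)$, then $\G$ is
realized.
\end{lemma}

\begin{proof}
The critical orbits in $\G$ are disjoint. Put $N_i=m_i+n_i$ and
$P_1=Q_{m_1,n_1}$. In each case below we choose $P_2$ and define
\[
  \psi\bigl(\tau^k(c_i)\bigr)=\f_i\bigl(P_i^k(0)\bigr).
\]
If $m_1\ge1$, the orbit of $c_1$ contains one pair of siblings. They
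correspond to the last nonperiodic angle in the orbit of
$\theta(m_1,n_1)$ and to the periodic angle with the same image. So
hypothesis (b) of Lemma~\ref{lem:primitive} holds for this pair. The
same will be true for the orbit of $c_2$. It remains to check the
hypothesis of the mating theorem and hypothesis (a) of
Lemma~\ref{lem:primitive}.

\smallskip
\noindent\emph{Case 1: a critical vertex is fixed.} Say it is $c_2$, and
take $P_2=z^d$. Hypothesis (a) follows from (M3) and
Lemma~\ref{lem:angles}(a).

\smallskip
\noindent\emph{Case 2: no critical vertex is fixed, but some vertex is.}
Say $n_2=1$, so that $m_2\ge1$ and $N_1\ge2$. Take $P_2=Q_{m_2,N_1}$. By
\eqref{eqn:alpha}, the cycles $A(P_1)=A_{N_1}$ and $A(P_2)=A_{N_1+m_2}$
are disjoint. All the angles in $A_{N_1}$ have the same image under
$\f$, because they land together for $P_1$. This image is a fixed point
of $f$, so $\psi$ is well defined on the orbit of $c_2$.

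If $m_1=0$, hypothesis (a) follows from (M3). If $m_1\ge1$, then
$n_1<N_1$. So Lemma~\ref{lem:angles}(a) applies to both polynomials at
period $n_1$, and an angle in $A_{n_1}$ is identified with no other
angle.

\smallskip
\noindent\emph{Case 3: $n_1,n_2\ge2$.} Let $P_2$ be the complex conjugate
of $Q_{m_2,n_2}$. For $q,q'\ge2$, the cycles $A_q$ and $-A_{q'}$ meet only
if $q=q'$ and $d^q-2=d^j$ for some $j<q$, that is, only if $d=q=q'=2$.
By assumption, then,
\begin{equation}\label{eqn:disjoint}
  A_{N_1}\cap(-A_{N_2})=\emptyset
  \qquad\text{and}\qquad
  A_{n_1}\cap(-A_{n_2})=\emptyset.
\end{equation}
The first equality allows us to mate.

Suppose that $m_1\ge1$. We claim that the rays of $P_2$ with angles in
$A_{n_1}$ land at distinct points. If $m_2=0$, this follows from (R4) and
\eqref{eqn:disjoint}. If $m_2\ge1$, it follows from
Lemma~\ref{lem:angles}(b), since $1-\theta(m_2,n_2)\ge5/6$ while
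$W_{n_1}\subset(0,2/3)$. By (M2), $\psi$ is injective on the first cycle.
If $m_1=0$, the same conclusion follows from (M3). By symmetry, $\psi$
is injective on the second cycle.

Finally, the two cycles have disjoint images. This follows from (M3) if
$m_1m_2=0$, and otherwise from (R1) if $n_1\ne n_2$. In the remaining
case, neither polynomial identifies angles of period $n_1=n_2$, and we
use \eqref{eqn:disjoint}.
\end{proof}

\begin{lemma}\label{lem:onecycle}
If $\G$ has a single cycle, and this cycle contains no critical vertex,
then $\G$ is realized.
\end{lemma}

\begin{proof}
Write $m=m_1\ge1$, $n=n_1$ and $N=m+n$. With one exception, we will
construct an injection
\[
  a:\tau(\G)\longrightarrow\QQ/\ZZ
  \qquad\text{with}\qquad a(\tau(x))=d\,a(x),
\]
sending the cycle to $A_n$, such that the angles $\theta_i=a(v_i)$
satisfy:
\begin{enumerate}
\item[(i)] $\theta_1<1/(d^n-1)$;
\item[(ii)] $\theta_1\in W_q$ and $\theta_2\notin W_q$ for some $q\ge2$;
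\item[(iii)] $\theta_2\notin W_n$, if $n\ge2$.
\end{enumerate}
This suffices. By (ii) and Lemma~\ref{lem:angles}(b), we can apply the
mating theorem to $P_i=P_{\theta_i}$. Put $\psi=\f\circ a$ on $\tau(\G)$
and $\psi(c_i)=\f_i(0)$. These definitions agree if $c_i\in\tau(\G)$,
because every ray of $P_i$ that maps to the ray $\theta_i$ lands at $0$.
Hypothesis (a) of Lemma~\ref{lem:primitive} follows from (i), (iii),
Lemma~\ref{lem:angles} and (M2). Hypothesis (b) holds because $a$ is
injective and critical vertices have no siblings.

\smallskip
\noindent\emph{Case 1: one critical vertex is in the orbit of the
other.} Say $\tau^t(v_2)=v_1$ with $t\ge1$. Take $\theta_2=\theta(m+t,n)$.
This determines $a$ and gives $\theta_1=\theta(m,n)$. Since
$\theta_2<1/(d^N-1)$, conditions (i)--(iii) hold with $q=N$.

\smallskip
In the remaining cases, neither $v_i$ is in the orbit of the other, by
(P2). Let $y=\tau^t(v_2)$ be the first vertex in the orbit of $v_2$ that
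belongs to the orbit of $v_1$. Then $t\ge1$, and $y=\tau^s(v_1)$ with
$1\le s<N$. If $y$ is not periodic, it is also the first vertex in the
orbit of $v_1$ that belongs to the orbit of $v_2$. In that situation we
number the critical vertices so that $t\ge s$.

\smallskip
\noindent\emph{Case 2: $y$ is periodic, or $(d,n,t)\ne(2,2,1)$.} Define
$a$ on the orbit of $v_1$ by $\theta_1=\theta(m,n)$. Represent angles in
$[0,1)$, and extend $a$ backwards from $y$ to $v_2$ by the rule
\[
  a(x)=\frac{d-1+a(\tau(x))}{d}.
\]

To see that $a$ is injective, it is enough to check that the first new
angle is not in the orbit of $\theta_1$. If $d\ge3$, that orbit lies in
$[0,1/(d-1)]$, and $1/(d-1)<(d-1)/d$. If $d=2$, then (P3) shows that $y$
has only one preimage in the orbit of $v_1$, so $s\ne m$. That preimage
has angle $a(y)/2$, whereas the new angle is $(1+a(y))/2$.

Condition (i) is clear, and $\theta_1\in W_N$. We must show that
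$\theta_2$ avoids $W_N$ and, if $n\ge2$, also $W_n$. We have
$\theta_2\ge(d-1)/d$, and this number lies to the right of every $W_q$
except when $d=q=2$. If $d=2$, then $N\ne2$, since $1\le s<N$ and
$s\ne m$. This leaves $d=n=2$, where $W_2=(1/3,2/3)$. If $t\ge2$, then
$\theta_2\ge3/4$. If $t=1$, then $y$ is periodic by assumption. As
$s\ne m$, we get $a(y)=2/3$ and $\theta_2=5/6$.

\smallskip
\noindent\emph{Case 3: $y$ is not periodic and $(d,n,t)=(2,2,1)$.} Here
$s=1$, so $\tau(v_1)=\tau(v_2)=y$ and $m\ge2$. If $m\ge3$, take
\[
  \theta_1=\frac14-\frac1{3\cdot2^m}
  \qquad\text{and}\qquad
  \theta_2=\theta_1+\frac12.
\]
These angles have the same double, and both have denominator
$3\cdot2^m$ in lowest terms, so they define an injection $a$. We have
$5/24\le\theta_1<1/4$ and $\theta_2\ge17/24$. Hence (i)--(iii) hold with
$W_q=W_3=(1/7,2/7)$.

For $m=2$ we give a formula instead. Let $\lambda=(1+\sqrt5)/2$ and
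\[
  f(z)=\frac{z^2+\lambda^3}{z^2-\lambda^3}.
\]
Then
\[
  0\mapsto-1,\qquad \infty\mapsto1,\qquad
  \pm1\mapsto-\lambda\mapsto-\lambda^3\mapsto\lambda\mapsto-\lambda^3,
\]
so $f$ realizes $\G$.
\end{proof}

Lemmas~\ref{lem:critcycle}, \ref{lem:twocycles} and~\ref{lem:onecycle}
cover all cases, so Theorem~\ref{thm:main} is proved.
Theorem~\ref{thm:quadratic} is the case $d=2$.
\end{proof}

If only the preperiods and periods of the critical points are
prescribed, the exception disappears. Note that a totally ramified point
cannot have preperiod $1$.

\begin{corollary}
Let $d\ge2$, let $n_1,n_2\ge1$, and let $k_1,k_2\ge0$ be different from
$1$. There is a map $f\in\Qbar(z)$ of degree $d$ with two critical
points, of which the $i$th has exact preperiod $k_i$ and exact eventual
period $n_i$.
\end{corollary}

\begin{proof}
Unless $d=n_1=n_2=2$, apply Theorem~\ref{thm:main} to the portrait with
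disjoint orbits. If $d=n_1=n_2=2$, use a single cycle of length two. If
$k_1=k_2=0$, this cycle is $\{c_1,c_2\}$. If exactly one critical vertex
is periodic, let the other orbit enter the cycle at that vertex. If
neither is periodic, let the orbits enter at different vertices.
\end{proof}

\begin{example}\label{ex:three}
A portrait may have just one realization. Let $d=2$, let $c_1$ have
period $2$, and let $(m_2,n_2)=(1,1)$. Placing $c_1,v_1,c_2$ at
$\infty,0,-1$ gives $f(z)=u/(z^2+2z)$ with $u\ne0$. The points $v_2=-u$
and $f(v_2)=1/(u-2)$ must be siblings, so their sum is $-2$. Thus
$(u-2)^2=1$. The root $u=1$ makes $c_2$ fixed, so the only realization
is
\[
  f(z)=\frac3{z^2+2z},\qquad -1\mapsto-3\mapsto1\mapsto1.
\]
\end{example}

\section{Further questions}\label{sec:questions}

We close with two directions in which one might hope to extend
Theorem~\ref{thm:main}.

\begin{remark}\label{rem:cubic}
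The only obstruction in Theorem~\ref{thm:main} is a shortage of periodic
points. With more critical points there are others. A cubic map has four
fixed points and four critical points, counted with multiplicity, but it
cannot have four distinct fixed critical points, since every rational
map of degree at least two has a repelling or parabolic fixed
point~\cite[\S12]{Milnor}. Our method also meets a difficulty there,
because Lemma~\ref{lem:levy} uses the hypothesis that there are only two
critical values.
\end{remark}

\begin{question}
Which abstract portraits of degree three are realized by rational maps?
\end{question}

\begin{remark}
Reducing the map in Theorem~\ref{thm:main} modulo primes realizes a
given portrait in all but finitely many characteristics. In the other
direction, Pink~\cite{Pink} shows that a postcritically finite quadratic
map in odd characteristic lifts to characteristic zero with the same
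portrait. However, Theorem~\ref{thm:quadratic} does not hold in every
odd characteristic. The computation in Example~\ref{ex:three} is valid
whenever $2\ne0$, and it shows that this portrait has no realization in
characteristic $3$.
\end{remark}

\begin{question}
Fix an odd prime $p$. Are all but finitely many quadratic portraits with
at most one cycle of length two realized over
$\overline{\mathbb{F}}_p$?
\end{question}

\end{document}
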